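\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill\rule{2.3mm}{2.3mm}\medskip}
\title{Convergence to a time-periodic state for the\\
periodically driven Toda lattice posed on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the semi-infinite Toda lattice whose end particle is driven with a
subcritical mean velocity and a periodic oscillation. Deift, Kriecherbauer and
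Venakides observed numerically that every particle locks to the period of the
driver. We prove this, with the rate $t^{-3/2}$, for small oscillations at any
frequency other than a sequence of thresholds, and for oscillations of arbitrary
size at high frequency. The initial data are exponentially localized but need not
be small. The proof rests on exponential weights with a complex exponent. We also
determine the number of phases in the wave radiated by the limit state.
\end{abstract}

\section{Introduction}

The Toda lattice is a chain of unit masses in which neighbors repel each other with
an exponential force \cite{toda}. It is a standard model for nonlinear waves in a
one-dimensional crystal. On the whole line it is integrable: the equations of motion
say that a Jacobi matrix evolves isospectrally \cite{flaschka,teschl}.

A boundary enters as soon as the chain is moved by a piston. If the piston has
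constant speed, a reflection turns the problem into a Cauchy problem with steplike
data, and the resulting shock and rarefaction waves have been described in detail
\cite{HFM,VDO,kamvissis,DKKZ}. If the speed varies, this reflection is lost, and the
spectral data evolve in a way that depends on the unknown force exerted by the
piston. The wavemaker problems for the Korteweg-de Vries (KdV) and nonlinear
Schr\"odinger equations raise the same difficulty. We refer to \cite{BSZ} for a
damped equation, to \cite{SWY,MMH} for linear equations, to \cite{LF,BL} for the
first terms of a small amplitude expansion, and to \cite{AK} for a recent discussion.

This paper deals with the large-time behavior of the system
\begin{equation}\label{toda}
\begin{cases}
\ddot x_n=e^{x_{n-1}-x_n}-e^{x_n-x_{n+1}},\qquad n\ge1,\ t>0,\\
x_0(t)=2at+h(\gamma t),
\end{cases}
\end{equation}
where $\gamma>0$ and $h$ is a real $2\pi$-periodic function of class $C^1$.
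Throughout,
$$
|a|<1,\qquad \om=1+a,\qquad T=2\pi/\gamma,
$$
and the initial data satisfy, for some $b>0$,
\begin{equation}\label{data}
\sum_{n\ge1}\big(|x_n(0)-x_{n+1}(0)|^2+|\dot x_n(0)|^2\big)e^{2bn}<\infty .
\end{equation}
The classical case is the lattice at rest, $x_n(0)=\dot x_n(0)=0$.

When $h=0$, the particles near the piston come to rest relative to it, and the force
between them tends to $\om^2$. The small vibrations of this state have frequencies in
$[0,2\om]$. (For $a>1$ the particles keep oscillating \cite{VDO}.) The case $h\ne0$
was taken up by Deift, Kriecherbauer and Venakides \cite{DKV}. Their computations
suggest that $x_n(t)-2at$ approaches a $T$-periodic function for each $n$, and that
the limit carries a wave with one phase for each harmonic of $\gamma$ below a cutoff
frequency. They constructed time-periodic solutions of small amplitude as candidates
for the limit. They did not prove convergence; see also the discussion of initial
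boundary value problems in Deift's list of open problems \cite{deift}. To our
knowledge, convergence has not been established for any nonconstant $h$.

We prove it in the following two regimes:
\begin{itemize}
\item[(i)] $\gamma$ is any frequency other than the thresholds $2\om/k$, $k\ge1$, and
$h$ is small;
\item[(ii)] $h$ is arbitrary and $\gamma$ is large.
\end{itemize}
In both, there is a solution $x^\sharp$ of \eqref{toda}, independent of the initial
data, such that $x_n^\sharp(t)-2at$ is $T$-periodic and
\begin{equation}\label{rate}
|x_n(t)-x_n^\sharp(t)|+|\dot x_n(t)-\dot x_n^\sharp(t)|\le C_n(1+t)^{-3/2},
\qquad n\ge1,\ t\ge0 .
\end{equation}
Neither $a$ nor the initial data have to be small, so that a shock or a rarefaction
of finite strength may travel down the chain. We also show that, for large $n$, the
limit state approaches a wave with at most $\lfloor 2\om/\gamma\rfloor$ phases, and
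with exactly that many for a generic small $h$.

Our argument has some resemblance to the method of Pazoto and Rosier \cite{PR} for the damped KdV
equation on the half-line. They measure the solution with Kato's weight $e^{2bx}$
\cite{kato}. The weight produces a growth rate $4b^3+b$, which the damping has to
exceed. They then wait until a cruder decay result has made the solution small, and
absorb the nonlinearity. Here we have no damping, and
the weight is complex. To first order around the uniform state,
the Weyl function of the Jacobi matrix is a sum of the perturbations with the weight
$\ka^{2n}$, and its growth rate is $\om(\ka^{-1}-\ka)$. There is a closed curve of
weights along which this rate has negative real part, except at two saddle points.
Cauchy's formula on that curve returns the force exerted by the piston. This yields a
Volterra inequality whose kernel decays like $t^{-3/2}$, hence is integrable.

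Several ingredients are borrowed. Exponential weights on lattices were used by
Friesecke and Pego \cite{FP}. Recovering an unknown boundary value from analyticity
in the spectral parameter is the idea of Fokas's global relation \cite{fokas,LF}. Our
treatment of a piston with constant speed is a variant of Marchenko's equation
\cite{marchenko}.

We do not settle every case. The threshold frequencies, the range $a\ge1$, large
oscillations at moderate frequency and nonintegrable forces all remain outside our
results. We also prove no lower bound matching \eqref{rate}.

Section 2 contains the existence theory, the equation for the Weyl function, and the
construction of a periodic solution of that equation. In Section 3 we treat first a
piston with constant speed, then the periodic driver, and finally the radiated wave.

\section{Global well-posedness}

\subsection{The solution and its Weyl function}

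\begin{lemma}\label{exist}
System \eqref{toda} has a unique global solution with $(x_n-x_{n+1})_{n\ge1}$ and
$(\dot x_n)_{n\ge1}$ in $C^1([0,\infty);\ell^2)$.
\end{lemma}

\pf Put $d_n=x_n-x_{n+1}$. In the unknowns $x_1$, $(d_n)$, $(\dot x_n)$, the system is
an ordinary differential equation in $\R\times\ell^2\times\ell^2$ with a locally
Lipschitz right-hand side. The quantity
$$
\mathcal E=e^{x_0-x_1}+\sum_{n\ge1}\Big(\frac12\dot x_n^2+e^{d_n}-1-d_n\Big)
$$
satisfies $\dot{\mathcal E}=\dot x_0e^{x_0-x_1}-\dot x_1\le C(1+\mathcal E)$. Thus
$(\dot x_n)$ is bounded in $\ell^2$ on bounded time intervals, and so are $x_1$ and
$(d_n)$ in their spaces. \qed

Let $J(t)$ be the Jacobi matrix on $\ell^2(\{1,2,\dots\})$ with diagonal entries
$\beta_n=\dot x_n$ and off-diagonal entries $\alpha_n=e^{(x_n-x_{n+1})/2}$. Denoting
the mean over a period by $\langle\cdot\rangle$, we write the force exerted by the
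piston as
$$
e^{x_0-x_1}=HQ,\qquad H(t)=\frac{e^{h(\gamma t)}}{\langle e^h\rangle},\qquad
Q(t)=\langle e^h\rangle\, e^{2at-x_1(t)} .
$$
Here $H$ is given, $\langle H\rangle=1$, and $Q$ is unknown. The Weyl function is
\begin{equation}\label{weyl}
W(t,\zeta)=Q(t)\big(e_1,(2a-J(t)-\zeta)^{-1}e_1\big)
=\int_\R\frac{d\mu_t(\zeta')}{\zeta'-\zeta}.
\end{equation}
The positive measure $\mu_t$ has mass $Q(t)$, and its support is the spectrum of
$2a-J(t)$.

\begin{lemma}\label{lric}
For $\zeta$ outside this spectrum,
\begin{equation}\label{ric}
\dot W=Q+\zeta W+HW^2 .
\end{equation}
\end{lemma}

\pf Let $S$ be the skew-symmetric tridiagonal matrix with $S_{n+1,n}=\alpha_n/2$.
Then $\dot J=[S,J]+HQ\,e_1e_1^{\top}$. Put $z=2a-\zeta$ and
$G_n=(e_n,(z-J)^{-1}e_1)$. Differentiating the resolvent gives
$\dot G_1=-\alpha_1G_2+HQG_1^2$. Since $(z-\beta_1)G_1-\alpha_1G_2=1$,
$\dot Q=(2a-\beta_1)Q$ and $W=QG_1$, we obtain \eqref{ric}. \qed

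The solutions of \eqref{ric} are the quotients $W=v_1/v_2$, where
\begin{equation}\label{lin}
\dot v=\begin{pmatrix}\zeta/2&Q\\-H&-\zeta/2\end{pmatrix}v .
\end{equation}

We now introduce the weight $\ka$ and its growth rate $\la$ by
$$
\zeta=\om(\ka^{-1}+\ka),\qquad \la=\om(\ka^{-1}-\ka),\qquad\text{so that}\quad
\la^2=\zeta^2-4\om^2 .
$$
We regard $W$ as a function of $\ka$, defined at first for $|\ka|<1$. Near $\ka=0$ it
is holomorphic, and $W=-Q\ka/\om+O(\ka^2)$. For $H=1$ and $Q=\om^2$, equation
\eqref{ric} has the stationary solution $W=-\om\ka$, and $\la$ is the rate of the
linearized equation.

The function $\la$ maps $\mathbb D_+=\{|\ka|<1,\ \re\ka>0\}$ conformally onto
$\{\re\la>0\}$. Its critical points are $\pm i$, with values $\mp2i\om$. For
$0<\delta<\om$ and $R\ge4\om$, let
$$
\mathcal K_{\delta,R}=\{|\la|\le R,\ \re\la\le-\delta\}\cup
\{\pm2i\om-s^2;\ 0\le s^2\le\delta\}.
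$$
The inverse map $\la\mapsto\ka$ extends conformally to the complement of
$\mathcal K_{\delta,R}$ in the Riemann sphere. Its image is a Jordan domain
$D_{\delta,R}$ containing $0$. The two sides of each slit open into an analytic arc of
$\partial D_{\delta,R}$. We parametrize the arc through $i$ by $\ka^0(s)$, where
$$
\la(\ka^0(s))=-2i\om-s^2,\qquad |s|\le\sqrt\delta,\qquad \ka^0(0)=i .
$$
The other arc is its complex conjugate. Away from these arcs, $\re\la\le-\delta$ on
$\partial D_{\delta,R}$. The sets $\overline{D_{\delta,R}}$ decrease to
$\overline{\mathbb D_+}$ as $\delta\to0$ and $R\to\infty$.

\begin{lemma}\label{cont}
There is a neighborhood of $\overline{\mathbb D_+}$ to which $W(t,\cdot)$ extends
meromorphically for every $t\ge0$. Moreover:
\begin{itemize}
\item[(a)] the poles of $W(0,\cdot)$ in $\overline{\mathbb D_+}$ are simple and lie in
$(0,1]$;
\item[(b)] $\im W(0,\ka)\ne0$ if $|\ka|=1$, $\re\ka\ge0$ and $\ka\ne1$;
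\item[(c)] at $\ka=1$, the function $W(0,\ka)-W(0,1/\ka)$ has a simple pole if
$W(0,\cdot)$ has a pole, and a simple zero otherwise.
\end{itemize}
\end{lemma}

\pf Write $2a-\zeta=-(\xi+\xi^{-1})$ and put $\alpha_0=1$. At $t=0$, let
$u_n(\xi)\sim(-\xi)^n$ be the Jost solution of
$$
\alpha_{n-1}u_{n-1}+\beta_nu_n+\alpha_nu_{n+1}=-(\xi+\xi^{-1})u_n,\qquad n\ge1 .
$$
It is obtained by iterating a Volterra summation equation \cite[Chapter 10]{teschl}.
Under \eqref{data} the iteration converges in a disc of radius larger than $1$. In
that disc $u_0$ and $u_1$ are holomorphic, and real for real $\xi$. We have
$$
W(0,\cdot)=Q(0)\frac{u_1}{u_0},\qquad
u_0(\xi)u_1(1/\xi)-u_1(\xi)u_0(1/\xi)=\xi-\xi^{-1}.
$$
The second identity shows that $u_1/u_0$ is finite and nonreal for $|\xi|=1$,
$\xi\ne\pm1$. It also shows that a zero of $u_0$ at $\xi=1$ is simple, and is not a
zero of $u_1$. The poles in $|\xi|<1$ are eigenvalues, hence real and simple.

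Next, $(\xi-1)^2/\xi=\om(\ka-1)^2/\ka$. On the arc $|\ka|=1$, $\re\ka\ge0$, the
right-hand side lies in $[-2\om,0]\subset(-4,0]$, because $a<1$. So $\xi$ is a
holomorphic function of $\ka$ near this arc. It satisfies $|\xi|=1$ and $\xi\ne-1$ on
the arc, $\xi(1/\ka)=1/\xi(\ka)$, and $\xi'(1)\ne0$. This gives the continuation of
$W(0,\cdot)$ and (a)--(c). For $t>0$ and $\ka\ne0$, the continuation follows from
\eqref{lin}. \qed

\subsection{A periodic solution of the Riccati equation}

For a periodic function, $\|\cdot\|$ is the sum of the moduli of its Fourier
coefficients. We fix $d,K>0$, put $\ep=\|h\|/\gamma$, and assume from now on that
\begin{equation}\label{hyp}
\dist(2\om,\gamma\Z)\ge d,\qquad \|h\|\le K .
\end{equation}
Then $\gamma\ge2d$, $\|H\|\le C$ and $\|H-1\|\le C\gamma\ep$. In this subsection,
constants depend only on $a$, $d$ and $K$.

For $k\in\Z$, the equation $\la(\ka)=ik\gamma$ has one root
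$\ka_k\in\partial\mathbb D_+$, and the other root is $-1/\ka_k$. Fix $\delta_0$ so
small that $D_0=D_{\delta_0,4\om}$ lies in $\{|\ka|<3/2\}$. By \eqref{hyp}, the points
$-1/\ka_k$ stay at a distance from $\overline{D_0}$ which is bounded below in terms of
$a$ and $d$. Hence, if $\rho=\rho(a,d)$ is small enough, the set
$$
\Omega=\{|\ka|<2;\ |\ka+1/\ka_k|>\rho\ \text{ for all }k\in\Z\}
$$
contains the $\rho$-neighborhood of $\overline{D_0}$. One more smallness condition on
$\rho$, again in terms of $a$ and $d$, appears in the proof of Corollary \ref{phases}.

\begin{lemma}\label{per}
If $\ep$ is small enough, there are a real continuous function $Q^\sharp(t)$ and a
function $W^\sharp(t,\ka)$, both $T$-periodic, which solve \eqref{ric}. The function
$W^\sharp$ is holomorphic in $\ka\in\Omega$, and
\begin{equation}\label{per1}
W^\sharp(t,\bar\ka)=\overline{W^\sharp(t,\ka)},\qquad
|W^\sharp+\om\ka|\le C\ep,\qquad W^\sharp=-Q^\sharp\ka/\om+O(\ka^2).
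\end{equation}
Furthermore,
\begin{equation}\label{per2}
\zeta+2HW^\sharp=\Lambda(\ka)+\dot A(t,\ka),
\end{equation}
where $A$ is $T$-periodic, $A$ and $\Lambda-\la$ are holomorphic in $\Omega$, and
$|\Lambda-\la|+\|A(\cdot,\ka)\|\le C\ep$. Finally, if $|\ka|=1$, $\ka\ne1$ and the
disc $B(\ka,\rho/2)$ lies in $\Omega$, then $\im W^\sharp(t,\ka)\ne0$ and
$\re\Lambda(\ka)=0$.
\end{lemma}

\pf We look for $W^\sharp=-\om\ka+Y$ and $Q^\sharp=\om^2+P$. The equation becomes
$$
\dot Y=P+\la Y+\mathcal N,\qquad \mathcal N=(H-1)(Y-\om\ka)^2+Y^2 .
$$
We work in the Banach algebra of series $Y=\sum_kY_k(\ka)e^{ik\gamma t}$, with $Y_k$
holomorphic in $\Omega$ and $\|Y\|=\sum_k\sup_\Omega|Y_k|<\infty$. Since
$ik\gamma-\la=\om(\ka-\ka_k)(\ka+1/\ka_k)/\ka$, it suffices to solve
\begin{equation}\label{fix}
P_k=-\mathcal N_k(\ka_k),\qquad
Y_k=\frac{\ka}{\om(\ka+1/\ka_k)}\cdot
\frac{\mathcal N_k(\ka)-\mathcal N_k(\ka_k)}{\ka-\ka_k}.
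\end{equation}
Let $\mathcal F(Y)$ be the series defined by the last expression. In $\Omega$ we have
$|\ka+1/\ka_k|\ge c(1+|k|\gamma)$. The maximum principle in $B(\ka_k,\rho)$ then gives
\begin{equation}\label{gain}
\sup_\Omega|\mathcal F(Y)_k|\le C(1+|k|\gamma)^{-1}\sup_\Omega|\mathcal N_k| .
\end{equation}
Write $Y'=Y-Y_0$ for the oscillating part. The term $(H-1)(Y_0-\om\ka)^2$ has mean
zero. Therefore $\|\mathcal F(0)\|\le C\ep$ and, for $\|Y\|,\|Z\|\le r\le1$,
\begin{align*}
\|\mathcal F(Y)'-\mathcal F(Z)'\|&\le C_0(\ep+r)\|Y-Z\|,\\
\|\mathcal F(Y)_0-\mathcal F(Z)_0\|&\le C_0\|Y'-Z'\|+C_0r\|Y-Z\| ,
\end{align*}
with some $C_0\ge1$. For the equivalent norm $\|Y_0\|+4C_0\|Y'\|$, the map
$\mathcal F$ is thus a contraction of a small fixed ball, provided that $\ep$ is
small. Its fixed point satisfies $\|Y\|\le C\ep$, and it is $C^1$ in $t$ by
\eqref{gain}. The iteration preserves the symmetry in \eqref{per1}, since
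$\ka_{-k}=\overline{\ka_k}$. As $Y(t,0)=0$, letting $\ka\to0$ in \eqref{ric} gives the
last relation in \eqref{per1}.

Put $\Lambda=\la+2\langle HY\rangle$, and let $A$ be the primitive with mean zero of
$2HW^\sharp-2\langle HW^\sharp\rangle$. Then \eqref{per2} holds, and
$\|A\|\le C(\|H-1\|+\|Y\|)/\gamma\le C\ep$.

For $\ka$ as in the last assertion, \eqref{per1} and Cauchy's estimate give
$\im W^\sharp=-(\om+O(\ep))\im\ka\ne0$. Since $\zeta$ is real, \eqref{ric} yields
$\frac d{dt}\log|\im W^\sharp|=\re(\Lambda+\dot A)$. Taking the mean, we get
$\re\Lambda=0$. \qed

\section{Asymptotic Behavior}

\subsection{A piston with constant speed}

The next result brings an arbitrary solution close to the uniform state, in the sense
needed later.

\begin{theorem}\label{const}
Assume that $h$ is constant. Let $\delta$ be small enough and $R$ large enough, and put
$D=D_{\delta,R}$. Then, for large $t$, the function $y=W+\om\ka$ is holomorphic in a
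neighborhood of $\overline D$. It satisfies $\sup_D|y(t,\cdot)|\to0$ as $t\to\infty$,
and
\begin{equation}\label{jump0}
|y(t,\ka^0(s))-y(t,\ka^0(-s))|\le Cs\,e^{-s^2t},\qquad 0\le s\le\sqrt\delta .
\end{equation}
\end{theorem}

\pf We use $\la$ as the variable, in the complement of
$\mathcal K=\mathcal K_{2\delta,R/2}$. Since $H=1$, the function $m=-W-\zeta/2$
satisfies $\dot m+m^2=\la^2/4+\om^2-Q$. Hence $m=\dot\psi/\psi$, where
$$
\psi=\vartheta+m_0\varphi,\qquad m_0(\la)=m(0,\la).
$$
Here $\vartheta$ and $\varphi$ solve $\ddot\psi=(\la^2/4+\om^2-Q)\psi$ with initial
data $(1,0)$ and $(0,1)$. They are even entire functions of $\la$.

\medskip\noindent{\sc Step 1. A factorization.}
Put
$$
p(\la)=\frac{m_0(-\la)-m_0(\la)}{\la}.
$$
On $i\R\setminus\{0\}$ this function is even. It is also positive. Indeed, for
$\la\in i\R_+$ both $\im W(0,\cdot)$ and $\im\zeta$ are nonnegative, and one of them
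is positive by Lemma \ref{cont}(b). Moreover $p$ is locally H\"older continuous there.
It is holomorphic at infinity, with $p=1+O(\la^{-2})$.

Let $\la_j>0$ be the finitely many poles of $m_0$ in $\re\la>0$. Put $\iota=1$ if
$m_0$ has a pole at $0$, and $\iota=0$ otherwise. By Lemma \ref{cont}(c),
$p_1=p\,(\la^2/(\la^2-1))^\iota$ is positive on the whole of $i\R$. For $\re\la>0$,
define
$$
g(\la)=\Big(\frac{\la}{\la+1}\Big)^{\iota}\prod_j\frac{\la-\la_j}{\la+\la_j}\,
\exp\Big(-\frac1{2\pi i}\int_{-i\infty}^{i\infty}
\frac{\log p_1(\tau)}{\la-\tau}\,d\tau\Big).
$$
By Plemelj's formula, $g$ is continuous up to $i\R$, tends to $1$ at infinity, and
satisfies $g(\la)g(-\la)p(\la)=1$ on $i\R$.

Take $\delta$ and $R$ such that $2\delta<\la_j<R/2$ for all $j$. We also require that,
in the part of the closed left half-plane outside the interior of $\mathcal K$, the
function $p$ has no zero, and $p$ and $m_0$ have no pole except possibly at $0$. Then
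the formula $g(\la)=1/(p(\la)g(-\la))$ extends $g$ holomorphically to the complement
of $\mathcal K$, including infinity. The zeros of $g$ cancel the poles of $m_0$.
Consequently
$$
f(t,\la)=g(\la)e^{\la t/2}\psi(t,\la)
$$
is holomorphic outside $\mathcal K$ and continuous up to $\partial\mathcal K$, the two
sides of each slit being counted separately. For fixed $t$ and large $|\la|$ we have
$e^{\la t/2}\psi=\exp(-\int_0^ty\,dt')$, so that $f(t,\infty)=1$. Note that
\begin{equation}\label{yf}
y=-\dot f/f .
\end{equation}

\noindent{\sc Step 2. An integral equation.}
Since $\psi(t,\la)-\psi(t,-\la)=-\la p\varphi$, we have for $\tau\in\partial\mathcal K$
\begin{equation}\label{split}
f(t,\tau)=\sigma(\tau)e^{\tau t}f(t,-\tau)
-\frac{\tau e^{\tau t/2}\varphi(t,\tau)}{g(-\tau)},\qquad
\sigma(\tau)=\frac1{p(\tau)g(-\tau)^2}.
\end{equation}
The last term in \eqref{split} is meromorphic in the left half-plane, with at most
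simple poles at the points $-\la_j$. As $f(t,\la_j)$ is a fixed nonzero multiple of
$e^{\la_jt/2}\varphi(t,\la_j)$, the residues have the form
$c_je^{-\la_jt}f(t,\la_j)$, with $c_j$ independent of $t$. Cauchy's formula now gives,
outside $\mathcal K$,
\begin{equation}\label{march}
f=1+\mathcal T_tf,\qquad \dot f=\mathcal T_t(\dot f-\la f),
\end{equation}
where
$$
\mathcal T_tF(\la)=\frac1{2\pi i}\oint_{\partial\mathcal K}
\frac{\sigma(\tau)e^{\tau t}F(-\tau)}{\la-\tau}\,d\tau
+\sum_j\frac{c_je^{-\la_jt}F(\la_j)}{\la+\la_j}.
$$
The second equation in \eqref{march} is the time derivative of the first.

\medskip\noindent{\sc Step 3. Decay.}
Let $F$ be holomorphic in $\re\la>0$, and let $\|F\|_+$ be the supremum of $|F|$ over
$\{\re\la>0,\ |\la|<R\}$. We claim that
\begin{equation}\label{small}
\sup_{\la\notin\mathcal K_{\delta,R}}|\mathcal T_tF(\la)|\le Ct^{-1/6}\|F\|_+,
\qquad t\ge1 .
\end{equation}
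The sum over $j$, and the part of $\partial\mathcal K$ other than the slits,
contribute $O(e^{-2\delta t})\|F\|_+$. On a slit, write $\tau=\pm2i\om-r$ with
$0\le r\le2\delta$. Its two sides combine into the Cauchy integral of
$\phi(r)=[\sigma](\tau)e^{\tau t}F(-\tau)$, where $[\sigma]$ is the jump of $\sigma$.
The function $m_0$ is holomorphic in $\ka$ near $\pm i$. So the jump of $1/p$ is a
smooth function of $\sqrt r$ which vanishes at $r=0$. Using Cauchy's estimate for $F$
and $g$ in the right half-plane, we obtain
$$
|\phi(r)|\le C\sqrt r\,e^{-rt}\|F\|_+,\qquad
|\phi'(r)|\le Cr^{-1/2}e^{-rt/2}\|F\|_+ .
$$
For $|\la|\ge R$ the first bound suffices. For $|\la|\le R$, an integration by parts
replaces $\phi/(\la-\tau)$ by $\phi'\log(\la-\tau)$, up to a sign and an exponentially
small boundary term. The logarithm is bounded in $L^3(0,2\delta)$, and
$\|\phi'\|_{L^{3/2}}\le Ct^{-1/6}\|F\|_+$. This proves \eqref{small}.

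The norms $\|f\|_+$ and $\|\dot f\|_+$ are finite for each $t$. Hence \eqref{march}
and \eqref{small} give $|f-1|+|\dot f|\le Ct^{-1/6}$ outside
$\mathcal K_{\delta,R}$, for large $t$. By \eqref{yf}, $y\to0$ uniformly in $D$. In
particular the meromorphic function $y$ has no pole in $\overline D$. By
\eqref{split}, the jumps of $f$ and $\dot f$ across the slits are
$O(\sqrt r\,e^{-rt})$. This gives \eqref{jump0}, with $r=s^2$. \qed

\subsection{A periodic driver}

We can now state the main result. It contains both regimes (i) and (ii) of the
Introduction.

\begin{theorem}\label{main}
Let $|a|<1$, let the initial data satisfy \eqref{data}, and let $d,K>0$. There exists
$\ep_0>0$ such that the following holds whenever
$$
\dist(2\om,\gamma\Z)\ge d,\qquad \|h\|\le K,\qquad \|h\|\le\ep_0\gamma .
$$
System \eqref{toda} has a solution $x^\sharp$ such that $x^\sharp_n(t)-2at$ is
$T$-periodic for every $n$, and \eqref{rate} holds. The solution $x^\sharp$ does not
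depend on the initial data. Moreover,
\begin{equation}\label{bdd}
\sup_{n\ge1,\ t\ge0}\big(|\dot x_n(t)|+e^{x_{n-1}(t)-x_n(t)}\big)<\infty .
\end{equation}
\end{theorem}

\pf Consider a sequence of drivers satisfying \eqref{hyp}, along which $\ep\to0$. It
is enough to prove the conclusion for all late terms of a subsequence. We may thus
assume that $\langle e^h\rangle\to e^{c_*}$ for some $c_*\in\R$, and we omit the index
of the sequence. Let $W_*$ be the Weyl function of the solution which has the given
initial data and $h\equiv c_*$.

\medskip\noindent{\sc Step 1. The contour.}
Fix a small disc $U$ centered at $i$, with radius at most $\rho/2$, in which
$|\la+2i\om|\le d/2$. Apply Theorem \ref{const} to $W_*$, choosing $\delta$ and $R$ so
that $D\subset D_0$ and the arc $\ka^0$ lies in the concentric disc of one quarter the
radius. Put $s_0=\sqrt\delta$. Below, $C$ and $c$ depend only on $a$, $d$, $K$ and $D$.

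By Lemma \ref{per}, $\Lambda(e^{i\theta})$ is purely imaginary for $\theta$ near
$\pi/2$, and it is $O(\ep)$-close to $-2i\om\sin\theta$ in $C^2$. So $\Lambda$ has a
critical point $\ka_c=i+O(\ep)$ on the unit circle, and $\re\Lambda(\ka_c)=0$. Since
$\la(\ka)+2i\om=-\om(\ka-i)^2/\ka$, we have in $U$
$$
\Lambda(\ka_c)-\Lambda(\ka)=(\ka-\ka_c)^2\big(\om/\ka+O(\ep)\big).
$$
Taking a square root and inverting, we obtain an analytic arc $\ka(s)$ such that
\begin{equation}\label{arc}
\Lambda(\ka(s))=\Lambda(\ka_c)-s^2,\qquad |s|\le s_0,\qquad
\|\ka(\cdot)-\ka^0(\cdot)\|_{C^1}\le C\ep .
\end{equation}
Let $\Gamma$ be the image of $\partial D$ under a diffeomorphism of the plane,
$O(\ep)$-close to the identity in $C^1$, which commutes with complex conjugation and
sends $\ka^0(s)$ to $\ka(s)$. Then $\Gamma$ is a Jordan curve around $0$, and its
closed interior lies in $\Omega$. Outside the arc \eqref{arc} and its conjugate,
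$\re\Lambda\le-\delta/2$ on $\Gamma$. By \eqref{hyp},
\begin{equation}\label{nonres}
\dist(\Lambda(\ka),i\gamma\Z)\ge c\qquad\text{for }\ka\in\Gamma\cup U .
\end{equation}

\noindent{\sc Step 2. Decay near the periodic state.}
Put
$$
y=W-W^\sharp,\qquad X=Q-Q^\sharp .
$$
Suppose that, at some time $t_1$, the function $y(t_1,\cdot)$ is holomorphic on and
inside $\Gamma$, and that
\begin{equation}\label{near}
\sup_\Gamma|y(t_1,\cdot)|\le\nu,\qquad
j(s):=|y(t_1,\ka(s))-y(t_1,\ka(-s))|\le\nu\sqrt s\quad(0\le s\le s_0).
\end{equation}
We shall show that, if $\nu$ and $\ep$ are below a constant depending only on $a$,
$d$, $K$ and $D$, then $y(t,\cdot)$ remains holomorphic inside $\Gamma$ and
\begin{equation}\label{moments}
\oint_\Gamma y(t,\ka)\,\Lambda^l\,d\Lambda=O(t^{-3/2}),\qquad l=0,1,2,\dots
\end{equation}
In this step we translate time so that $t_1=0$. Let $\eta>0$ be a small constant, and
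consider an interval $[0,t_*]$ such that
\begin{equation}\label{boot}
\ep+\nu+\int_0^{t_*}|X(t)|\,dt\le\eta .
\end{equation}

By \eqref{ric} and \eqref{per2}, $\dot y=X+(\Lambda+\dot A)y+Hy^2$. We remove the last
term. By \eqref{nonres}, the periodic function
$$
\chi=e^{-A}\sum_k\frac{(He^A)_k}{\Lambda+ik\gamma}\,e^{ik\gamma t}
$$
is bounded for $\ka\in\Gamma\cup U$, and it is holomorphic in $U$. It solves
$\dot\chi+(\Lambda+\dot A)\chi=H$. Hence $r=y/(1+\chi y)$ satisfies
\begin{equation}\label{req}
\dot r=(\ell+\dot A)r+X(1-\chi r)^2
\end{equation}
with $\ell=\Lambda(\ka)$.

It is convenient to treat $\ell$ and $\ka$ as independent parameters. For
$\re\ell\le0$, $\ka\in\Gamma\cup U$ and $|y_0|\le\nu$, let $r$ solve \eqref{req} with
$r(0)=y_0/(1+\chi(0,\ka)y_0)$. Set
$$
\mathcal Y(t;\ell,\ka,y_0)=\frac r{1-\chi r},\qquad
w_\ell(t)=\int_0^te^{\ell(t-t')}X(t')\,dt',
$$
and
$$
\Theta_\ell(t)=\int_0^t|e^{\ell(t-t')}X(t')|\,dt' .
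$$

{\sc Claim 1.} If $\eta$ is small, then $\mathcal Y$ is defined on $[0,t_*]$ and is
holomorphic in $\ka\in U$. Moreover,
\begin{align}
|\mathcal Y(t;\ell,\ka,y_0)-w_\ell(t)|&\le C\nu|e^{\ell t}|+C\eta\,\Theta_\ell(t),
\label{c1a}\\
|\mathcal Y(t;\ell,\ka,y_0)-\mathcal Y(t;\ell,\ka,y_0')|&\le C|y_0-y_0'|\,|e^{\ell t}|.
\label{c1b}
\end{align}

Indeed, Duhamel's formula reads
$$
r(t)=e^{\ell t+A(t)-A(0)}r(0)+\int_0^te^{\ell(t-t')+A(t)-A(t')}X(1-\chi r)^2\,dt' .
$$
As long as $|\chi r|\le1/2$, it gives
$|r|\le C(\nu|e^{\ell t}|+\Theta_\ell)\le C\eta$. So this bound holds on all of
$[0,t_*]$. The factors $e^{A(t)-A(t')}$ and $1-\chi r$ are then $1+O(\eta)$, which
yields \eqref{c1a}. The difference of two solutions of \eqref{req} solves a linear
homogeneous equation with coefficient $\ell+\dot A+O(|X|)$. This yields \eqref{c1b}.

\medskip
{\sc Claim 2.} For $0\le t\le t_*$, the function $y(t,\cdot)$ is holomorphic on and
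inside $\Gamma$, and
\begin{equation}\label{cauchy}
X(t)=\frac1{2\pi i}\oint_\Gamma y(t,\ka)\,d\Lambda(\ka).
\end{equation}

By uniqueness for \eqref{ric}, we have
$y(t,\ka)=\mathcal Y(t;\Lambda(\ka),\ka,y(0,\ka))$ on $\Gamma$. In particular $W$
stays finite on $\Gamma$. Write $W=v_1/v_2$, where $v$ solves \eqref{lin} with
$v(0)=(W(0,\ka),1)$. The poles of $W$ are the zeros of $v_2$, which is holomorphic in
$\ka\ne0$. Since $J(t)$ is bounded on $[0,t_*]$, there is no pole in some fixed closed
disc around $0$ during this time. By the argument principle, the number of poles
between this disc and $\Gamma$ is independent of $t$. It is therefore zero. Finally,
\eqref{cauchy} is the residue theorem, because $y=-X\ka/\om+O(\ka^2)$ and
$\Lambda'=-\om\ka^{-2}+O(1)$ at $0$.

\medskip
{\sc Claim 3.} For every integer $l\ge0$ and $0\le t\le t_*$,
\begin{equation}\label{volt}
\Big|\oint_\Gamma y\,\Lambda^l\,d\Lambda\Big|
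\le C^{l+1}\Big(\Psi(t)+\eta\int_0^t\frac{|X(t')|}{(1+t-t')^{3/2}}\,dt'\Big),
\end{equation}
where
$$
\Psi(t)=\nu(1+t)^{-3/2}+\int_0^{s_0}s\,j(s)e^{-s^2t}\,ds .
$$

The function $w_\ell(t)\ell^l$ is entire in $\ell$. Its integral over the closed curve
$\Lambda(\Gamma)$ vanishes, so we may replace $y$ by $y-w_\Lambda$ in \eqref{volt}.
Outside the two arcs we have $\re\Lambda\le-\delta/2$, and \eqref{c1a} gives the
required bound.

On the arc \eqref{arc}, the points $\ka(s)$ and $\ka(-s)$ give the same value
$\ell=\Lambda(\ka_c)-s^2$, and $d\Lambda=-2s\,ds$. The contribution of this arc is thus
at most
$$
C^{l+1}\int_0^{s_0}s\,|y(t,\ka(s))-y(t,\ka(-s))|\,ds .
$$
Keep $\ell$ fixed. Apply Cauchy's estimate in the variable $\ka\in U$ to the function
in \eqref{c1a}, and use \eqref{c1b} to change the initial value. We obtain
$$
|y(t,\ka(s))-y(t,\ka(-s))|\le C\big(j(s)+\nu s\big)e^{-s^2t}
+C\eta\, s\int_0^te^{-s^2(t-t')}|X(t')|\,dt' .
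$$
Since $\int_0^{s_0}s^2e^{-s^2t}ds\le C(1+t)^{-3/2}$, this contribution satisfies
\eqref{volt}. The conjugate arc is handled by symmetry. Claim 3 is proved.

\medskip
We now combine \eqref{cauchy} with \eqref{volt} for $l=0$. By \eqref{near},
$\Psi(t)\le C\nu(1+t)^{-5/4}$. Integrating in time gives
$$
\int_0^{t_*}|X|\,dt\le C\nu+C\eta\int_0^{t_*}|X|\,dt .
$$
Fix $\eta$ small. Then $\int_0^{t_*}|X|\,dt\le2C\nu$. If $\nu$ and $\ep$ are small
compared with $\eta$, the inequality \eqref{boot} is therefore strict. By continuity,
it holds for every $t_*$.

Next, $y(0,\cdot)$ is holomorphic near the arc. So $j(s)\le C_1s$ for some $C_1$, which
need not be small, and $\Psi(t)\le C_2(1+t)^{-3/2}$. Put
$M=\sup_{t\le t_*}(1+t)^{3/2}|X(t)|$. The convolution of $(1+t)^{-3/2}$ with itself is
$O((1+t)^{-3/2})$, whence $M\le CC_2+C\eta M$. Thus $X(t)=O(t^{-3/2})$, and
\eqref{moments} follows from \eqref{volt}.

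\medskip\noindent{\sc Step 3. Reaching the neighborhood of the periodic state.}
Fix $\nu$ as in Step 2. We have $se^{-s^2t}\le t^{-1/4}\sqrt s$. By Theorem
\ref{const}, we can therefore fix $t_1$ such that $W_*(t_1,\cdot)+\om\ka$ is
holomorphic near $\overline D$ and satisfies \eqref{near} with $\partial D$, $\ka^0$
and $\nu/2$ in place of $\Gamma$, $\ka$ and $\nu$.

Along our sequence, $H$ is bounded and $\sup_t|\int_0^t(H-1)\,dt'|\le C\ep\to0$. The
driver enters \eqref{toda} only through the term
$H\langle e^h\rangle e^{2at-x_1}$. Integrate by parts the product of $H-1$ with the
corresponding term of the limiting solution, and apply Gronwall's lemma. This shows
that the solutions converge in $\R\times\ell^2\times\ell^2$, uniformly on $[0,t_1]$,
to the solution with $h\equiv c_*$. In particular $Q$ converges uniformly on
$[0,t_1]$, and $J(t_1)$ stays bounded.

The same argument shows that the fundamental matrix of \eqref{lin} at time $t_1$
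converges, locally uniformly in $\zeta$. The initial value $W(0,\cdot)$ depends on the
driver only through the factor $\langle e^h\rangle$. It follows that
$W(t_1,\cdot)\to W_*(t_1,\cdot)$ uniformly in a neighborhood of $\overline D$. (Near
$\ka=0$ we use the bound on $J(t_1)$ and the maximum principle.) The derivatives in
$\ka$ converge as well. Together with \eqref{per1} and \eqref{arc}, this gives
\eqref{near} for all late terms of the sequence. So Step 2 applies.

\medskip\noindent{\sc Step 4. Convergence of the particles.}
For $t\ge t_1$, the function $W(t,\cdot)$ is holomorphic in a fixed disc around
$\ka=0$. Hence the supports of the measures $\mu_t$ lie in a fixed bounded interval,
and $\sup_t\|J(t)\|<\infty$. Since $Q=Q^\sharp+X$ is bounded, we obtain \eqref{bdd}.

The integrals in \eqref{moments} are, up to a constant factor, the coefficients of the
expansion of $y$ in powers of $1/\Lambda$ at $\ka=0$. Both $1/\Lambda$ and $1/\zeta$
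are local coordinates there. So each coefficient of $y$ in powers of $1/\zeta$ is
$O(t^{-3/2})$. Write $W^\sharp=-\sum_{l\ge0}M_l(t)\zeta^{-l-1}$, where the $M_l$ are
continuous and $T$-periodic. By \eqref{weyl},
\begin{equation}\label{mom}
\int\zeta^l\,d\mu_t(\zeta)=M_l(t)+O(t^{-3/2}),\qquad l\ge0 .
\end{equation}
Thus, as $k\to\infty$, the measures $\mu_{t+kT}$ converge weakly to a compactly
supported positive measure $\mu_t^\sharp$, whose moments are the $M_l(t)$. Its
transform \eqref{weyl} is $W^\sharp(t,\cdot)$. By Lemma \ref{per},
$\im W^\sharp\ne0$ on an arc of the unit circle, so $\mu^\sharp_t$ has infinite
support. Its Hankel determinants are then positive, and they are bounded below in $t$
by periodicity.

The numbers $Q$, $\alpha_n^2$ and $\beta_n$ are rational functions of finitely many
moments, with products of Hankel determinants as denominators. By \eqref{mom}, they
differ by $O(t^{-3/2})$ from the corresponding periodic functions $Q^\sharp>0$,
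$(\alpha_n^\sharp)^2>0$ and $\beta_n^\sharp$. Define
$$
x_1^\sharp=2at-\log\big(Q^\sharp/\langle e^h\rangle\big),\qquad
x_{n+1}^\sharp=x_n^\sharp-2\log\alpha_n^\sharp .
$$
Letting $k\to\infty$ in the integrated equations for $x_n(t+kT)-2akT$, we see that
$\dot x_n^\sharp=\beta_n^\sharp$ and that $x^\sharp$ solves \eqref{toda}. Estimate
\eqref{rate} follows. Finally, $x^\sharp$ is determined by the function $W^\sharp$ of
Lemma \ref{per}, whose construction does not involve the initial data. \qed

To describe the wave carried by $x^\sharp$, we use the following theorem of Remling
\cite{remling}. Let $E$ be a union of $g+1$ disjoint compact intervals of positive
length. Suppose that a bounded half-line Jacobi matrix has essential spectrum $E$, and
that the absolutely continuous part of its spectral measure has positive density a.e.
on $E$. Then every limit point of its shifts, for the pointwise convergence of the
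entries, belongs to the isospectral torus of $E$. This is the $g$-dimensional torus of
reflectionless whole-line Jacobi matrices with spectrum $E$. Its elements generate the
$g$-phase waves of the Toda lattice \cite{teschl}.

\begin{corollary}\label{phases}
In Theorem \ref{main}, let $\ep_0$ be small enough. Let $J^\sharp(t)$ be the Jacobi
matrix of $x^\sharp$, and put $N=\lfloor2\om/\gamma\rfloor$.
\begin{itemize}
\item[(a)] There is a set $E$ with $g\le N$ gaps, independent of $t$, such that the
shifts of $J^\sharp(t)$ approach the isospectral torus of $E$. In particular, if
$\gamma>2\om$, then $x_n^\sharp(t)-x_{n+1}^\sharp(t)$ and $\dot x_n^\sharp(t)$ tend as
$n\to\infty$ to constants independent of $t$.
\item[(b)] Fix $\gamma$, and let $h=\epsilon h_0$, where the Fourier coefficients
$\hat h_0(1),\dots,\hat h_0(N)$ are nonzero. Then $g=N$ for all small $\epsilon\ne0$.
\end{itemize}
\end{corollary}

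\pf We work with $2a-J^\sharp(t)$, that is, in the variable $\zeta$. Let
$\Phi(t,\zeta)$ be the monodromy matrix of \eqref{lin} over $[t,t+T]$, with
$Q=Q^\sharp$. Its determinant is $1$. Its trace $\Delta(\zeta)$ is a real entire
function, independent of $t$. The vector $(W^\sharp,1)$ is an eigenvector of $\Phi$,
with eigenvalue $e^{-\Lambda T/2}$. Hence
\begin{equation}\label{floq}
\Delta^2-4=4\sinh^2(\Lambda T/2),\qquad
2\Phi_{21}W^\sharp=\Phi_{11}-\Phi_{22}\pm\sqrt{\Delta^2-4}.
\end{equation}
The second relation extends analytically to all nonreal $\zeta$. At real points where
$|\Delta|<2$ we have $\Phi_{21}\ne0$. There are such points near $\zeta=0$, by
\eqref{nonres} and Lemma \ref{per}, so the zeros of $\Phi_{21}$ are isolated. By
\eqref{floq}, $\mu_t^\sharp$ has a positive continuous density on
$\{\zeta\in\R;\ |\Delta|<2\}$. Outside the closure $E'$ of this set, it consists of
atoms with no accumulation point. Remling's theorem will thus apply with $E=2a-E'$,
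once we have counted the gaps.

Put $\zeta_k=-\sqrt{4\om^2-k^2\gamma^2}$ for $0\le k\le N$. These are the images under
$\zeta$ of the points $-1/\ka_{\pm k}$. The entire function $\sinh^2(\la T/2)$ of
$\zeta$ has a simple zero at $\zeta_0$, and double zeros at $\zeta_1,\dots,\zeta_N$.
By \eqref{hyp}, there is a small $\rho_1=\rho_1(a,d)$ such that the closed discs
$B_k$ of center $\zeta_k$ and radius $\rho_1$ are disjoint and contain no other zero.
On their boundaries, $\dist(\la,i\gamma\Z)\ge c$. We choose $\rho$ so small that every
$\ka$ with $|\ka|\le1$, whose image lies in no disc $B(\zeta_k,\rho_1/2)$, has its
$\rho$-neighborhood in $\Omega$.

Since $\Lambda=\la+O(\ep)$ and $T\le\pi/d$, the quotient
$\sinh(\Lambda T/2)/\sinh(\la T/2)$ is $1+O(\ep)$ on $\partial B_k$. By Rouch\'e's
theorem, $\Delta^2-4$ has one zero in $B_0$, and two zeros in $B_k$ for $1\le k\le N$.
Outside these discs, Lemma \ref{per} shows that $W^\sharp$ is nonreal on
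$(-2\om,2\om)$, and that it is real and holomorphic for real $|\zeta|>2\om$. So $E'$
has one endpoint at $2\om$, one endpoint in $B_0$, and at most one gap in each of
$B_1,\dots,B_N$. This proves (a), the torus being a single constant matrix when $g=0$.

For (b), fix $1\le k\le N$ and suppose that $E'$ has no gap in $B_k$. As
$\epsilon\to0$, we have $H\to1$ and $Q^\sharp\to\om^2$ uniformly. Hence
$\Phi_{21}\to-2\la^{-1}\sinh(\la T/2)$, uniformly in $t$ and locally uniformly in
$\zeta$. So $\Phi_{21}(t,\cdot)$ has exactly one zero in $B_k$, which is simple and
real. At this point $\Delta^2-4=(\Phi_{11}-\Phi_{22})^2\ge0$, while
$\Delta^2-4\le0$ on $B_k\cap\R$. Therefore $\Phi_{11}-\Phi_{22}$ vanishes there, and
$\Delta^2-4$ has there its two zeros in $B_k$. By \eqref{floq}, $W^\sharp(t,\cdot)$
then extends holomorphically to the disc removed around $-1/\ka_k$, for every $t$.
(We take $\rho$ small enough for a loop around that disc to be mapped into $B_k$.) So
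the integral of $Y_k$ along this loop vanishes. On the other hand, \eqref{fix} gives
$$
Y_k(\ka)=\epsilon\,\om\,\hat h_0(k)\,\frac{\ka(\ka+\ka_k)}{\ka+1/\ka_k}+O(\epsilon^2)
\qquad\text{in }\Omega .
$$
The first term has a nonzero residue at $-1/\ka_k$, since $\ka_k^2\ne1$. This is a
contradiction for small $\epsilon\ne0$. \qed

\begin{thebibliography}{99}

\bibitem{AK} D. C. Antonopoulou and S. Kamvissis, {\em Lax pairs: integrable, less
integrable and nonintegrable systems}, arXiv:2603.09224.

\bibitem{BL} J. L. Bona and J. Lenells, {\em The KdV equation on the half-line:
time-periodicity and mass transport}, arXiv:1906.05053.

\bibitem{BSZ} J. L. Bona, S. M. Sun and B.-Y. Zhang, {\em Forced oscillations of a
damped Korteweg-de Vries equation in a quarter plane}, Commun. Contemp. Math. {\bf 5}
(2003), 369--400.

\bibitem{deift} P. Deift, {\em Some open problems in random matrix theory and the
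theory of integrable systems. II}, SIGMA {\bf 13} (2017), 016.

\bibitem{DKKZ} P. Deift, S. Kamvissis, T. Kriecherbauer and X. Zhou, {\em The Toda
rarefaction problem}, Comm. Pure Appl. Math. {\bf 49} (1996), 35--83.

\bibitem{DKV} P. Deift, T. Kriecherbauer and S. Venakides, {\em Forced lattice
vibrations, Parts I and II}, Comm. Pure Appl. Math. {\bf 48} (1995), 1187--1249 and
1251--1298.

\bibitem{flaschka} H. Flaschka, {\em The Toda lattice. II. Existence of integrals},
Phys. Rev. B {\bf 9} (1974), 1924--1925.

\bibitem{fokas} A. S. Fokas, {\em Integrable nonlinear evolution equations on the
half-line}, Comm. Math. Phys. {\bf 230} (2002), 1--39.

\bibitem{FP} G. Friesecke and R. L. Pego, {\em Solitary waves on FPU lattices: II.
Linear implies nonlinear stability}, Nonlinearity {\bf 15} (2002), 1343--1359.

\bibitem{HFM} B. L. Holian, H. Flaschka and D. W. McLaughlin, {\em Shock waves in the
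Toda lattice: analysis}, Phys. Rev. A {\bf 24} (1981), 2595--2623.

\bibitem{kamvissis} S. Kamvissis, {\em On the Toda shock problem}, Phys. D {\bf 65}
(1993), 242--266.

\bibitem{kato} T. Kato, {\em On the Cauchy problem for the (generalized) Korteweg-de
Vries equation}, Adv. Math. Suppl. Stud. {\bf 8} (1983), 93--128.

\bibitem{LF} J. Lenells and A. S. Fokas, {\em The unified method: II. NLS on the
half-line with $t$-periodic boundary conditions}, arXiv:1109.4936.

\bibitem{MMH} Y. Mao, D. Mantzavinos and M. A. Hoefer, {\em Long-time asymptotics and
the radiation condition for linear evolution equations on the half-line with
time-periodic boundary conditions}, arXiv:2307.14670.

\bibitem{marchenko} V. A. Marchenko, {\em Sturm-Liouville Operators and
Applications}, Birkh\"auser, Basel, 1986.

\bibitem{PR} A. F. Pazoto and L. Rosier, {\em Uniform stabilization in weighted
Sobolev spaces for the KdV equation posed on the half-line}, Discrete Contin. Dyn.
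Syst. Ser. B {\bf 14} (2010), 1511--1535.

\bibitem{remling} C. Remling, {\em The absolutely continuous spectrum of Jacobi
matrices}, Ann. of Math. {\bf 174} (2011), 125--171.

\bibitem{SWY} J. Shen, J. Wu and J.-M. Yuan, {\em Eventual periodicity for the KdV
equation on a half-line}, Phys. D {\bf 227} (2007), 105--119.

\bibitem{teschl} G. Teschl, {\em Jacobi Operators and Completely Integrable Nonlinear
Lattices}, Math. Surveys Monogr. 72, Amer. Math. Soc., Providence, 2000.

\bibitem{toda} M. Toda, {\em Vibration of a chain with nonlinear interaction}, J.
Phys. Soc. Japan {\bf 22} (1967), 431--436.

\bibitem{VDO} S. Venakides, P. Deift and R. Oba, {\em The Toda shock problem}, Comm.
Pure Appl. Math. {\bf 44} (1991), 1171--1242.

\end{thebibliography}
\end{document}
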